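\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{\bf Nonexistence of bounded solutions and norm inflation for viscoelastic flows with small initial strain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a uniformly small initial strain in a Hookean viscoelastic fluid stays bounded, as the density does in Hoff's theory of compressible flows. The answer is negative for compressible and incompressible flows in dimension $d=2,3$, even under all the div--curl constraints. We construct a continuous deformation gradient, arbitrarily close to the identity in $L^\infty\cap H^{d/2}$, from which no bounded solution exists on any time interval. For smooth data we prove norm inflation in $L^\infty$, in $H^{d/2}$, and in every critical Besov space $B^{d/p}_{p,q}$ with $1<q<\infty$. Thus the index $q=1$ in the known well-posedness theory is optimal. The proof uses the Hodge decomposition of the system linearized at a strained state.
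\end{abstract}

\section{Introduction}

We study the compressible viscoelastic system
\begin{gather*}
\rho_t+\dv(\rho u)=0,\tag{1.1a}\\
(\rho u)_t+\dv(\rho u\otimes u)-\mu\Delta u-(\lambda+\mu)\nabla\dv u+\nabla P(\rho)=\dv(\rho FF^T),\tag{1.1b}\\
F_t+u\cdot\nabla F=\nabla u\,F,\tag{1.1c}
\end{gather*}
and its incompressible counterpart, in which $\rho\equiv1$:
\begin{gather*}
u_t+u\cdot\nabla u-\mu\Delta u+\nabla\pi=\dv(FF^T),\qquad \dv u=0,\tag{1.2a}\\
F_t+u\cdot\nabla F=\nabla u\,F.\tag{1.2b}
\end{gather*}
Here $t\ge0$ and $x\in\R^d$ with $d=2,3$. The unknowns are the density $\rho$, the velocity $u$, the deformation gradient $F$ and, in (1.2), the pressure $\pi$. We assume that $\mu>0$, $2\mu+\lambda>0$, and that $P$ is smooth on $(0,\infty)$.

The fluid starts from rest:
\[
(\rho,u,F)|_{t=0}=(1,0,F_0),\qquad F_0=\nabla X_0\circ X_0^{-1},\tag{1.3}
\]
where $X_0$ is a volume-preserving diffeomorphism. Such data satisfy the usual constraints
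\[
\det F_0=1,\qquad \dv F_0^T=0,\qquad F_0^{lk}\partial_lF_0^{ij}=F_0^{lj}\partial_lF_0^{ik}.\tag{1.4}
\]

For regular data near equilibrium, global solutions of (1.2) were constructed in [16,18]. Hu and Wu [14] obtained global $H^2$ solutions of (1.1) with optimal decay rates, and Zhu [25] removed the constraints. Well-posedness in critical Besov spaces, with $F_0-I\in\dot B^{d/p}_{p,1}$ for suitable $p$, is proved in [13,20,24].

It is natural to ask whether smallness of $F_0-I$ in $L^2\cap L^\infty$ is enough. The analogous statement holds for the density in the compressible Navier--Stokes equations, by Hoff [9], and for the strain in one-dimensional viscoelasticity, by Pego [19]. For (1.2) in the plane, Hu and Lin [11] stated a global existence theorem for such data, based on a pointwise estimate of $F$. For (1.1) in the plane, Hu [10] assumes smallness in $\dot B^{2/p}_{p,1}$. See also the recent preprints [22,23] on large velocity oscillations and on heat-conducting flows. To our knowledge, the question has remained open for both systems in three dimensions, and so has the borderline Sobolev case $F_0-I\in H^{d/2}$.

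The closest negative results concern models without the constraints (1.4). Elgindi and Masmoudi [6] proved mild $L^\infty$ ill-posedness, that is, growth to a fixed size, for an Oldroyd-B model. Discontinuity of the solution map of an Oldroyd-B model in Besov spaces is shown in [17], and norm inflation for non-resistive MHD in [2].

The constraints make the problem harder. The idea of [14] is that, together with the Hodge decomposition, they split the linearized system into $2\times2$ systems. At high frequency the slow eigenvalue of the transverse one tends to the constant $-1/\mu$. Volume-preserving strains are therefore simply damped, and the linearization at $F=I$ shows no obstruction in $L^\infty$. We apply the same reduction at a nearby constant state $F=A$ with $\det A=1$. The limit of the slow eigenvalue becomes
\[
-\frac{|A^T\xi|^2}{\mu|\xi|^2}.\tag{1.5}
\]
Every Fourier mode is still damped, but the multiplier (1.5) is unbounded on $L^\infty$ unless $A$ is a rotation. We choose a perturbation, spread over many scales, whose relaxation stretches the fluid at its center further in the direction of $A$. We then show that this effect persists at arbitrarily large strain.

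We borrow several ideas from work on the Euler equations. Large deformation as a source of critical ill-posedness is due to Bourgain and Li [1]; see also [5]. Isolating a signed leading term in the velocity gradient follows Kiselev and \v Sver\'ak [15]. Leading-order models with one radial variable appear in [4,7].

By a \emph{bounded solution} on $[0,T]$ we mean a distributional solution with data (1.3) such that $u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ and, for some $M\ge1$,
\[
M^{-1}\le\rho\le M,\qquad |F|\le M,\qquad \|(\rho-1,F-I)(t)\|_{L^2}\le M.\tag{1.6}
\]
For (1.2) we also require Leray's inequality, which is automatic if $d=2$:
\[
\frac12\|u(t)\|_{L^2}^2+\mu\int_0^t\|\nabla u\|_{L^2}^2\le-\int_0^t\!\!\int(FF^T-I):\nabla u .\tag{1.7}
\]
For (1.1) we require instead
\[
\rho\dot u:=(\rho u)_t+\dv(\rho u\otimes u)\in L^1(0,T;L^4),\tag{1.8}
\]
which follows from the estimates that define Hoff's class (see Lemma 2.1). The constant $M$ may be arbitrarily large. We assume neither symmetry nor uniqueness of the solution.

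\medskip\noindent{\bf Theorem 1.1.} {\it Let $d\in\{2,3\}$, $1<q<\infty$ and $\eta>0$. There is a volume-preserving $C^1$ diffeomorphism $X_0$, smooth away from the origin and equal to the identity for $|x|\ge4$, such that
\[
\|F_0-I\|_{L^\infty}+\|F_0-I\|_{B^d_{1,q}}\le\eta\tag{1.9}
\]
and neither (1.1) nor (1.2) has a bounded solution with data (1.3) on any interval $[0,T]$, $T>0$.

Moreover, there are a volume-preserving $C^\infty$ diffeomorphism $X_0$, equal to the identity for $|x|\ge4$ and satisfying (1.9), and a time $t_*\in(0,\eta)$, such that the smooth solution of either system exists on $[0,t_*]$ and
\[
\|F(t_*)-I\|_{L^\infty}\ge\eta^{-1},\qquad \|F(t_*)-I\|_{B^0_{\infty,q}}\ge\eta^{-1}.\tag{1.10}
\]}

Since $B^d_{1,q}\subset B^{d/p}_{p,q}\subset B^0_{\infty,q}$, the second statement gives norm inflation in $B^{d/p}_{p,q}$ for all $1\le p\le\infty$. In particular it does so in $H^{d/2}$. The first statement also holds for the Oldroyd-B system with relaxation (Remark 3.4).

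The theorem does not exclude weak solutions with unbounded $F$. For $d=2$ it is, however, incompatible with any pointwise bound on $F$ that depends only on the $L^2\cap L^\infty$ size of the data, which is how we understand the estimate in [11]. We have not traced the discrepancy within that paper, and our proof does not use it.

\medskip\noindent{\bf Notation.} We write $(\nabla u)^{ij}=\partial_ju^i$, $(\dv\sigma)^i=\partial_j\sigma^{ij}$ and $\dot f=f_t+u\cdot\nabla f$. Matrices carry the operator norm. The projections onto divergence-free fields and gradients are $\mathbb P$ and $\mathbb Q$. The mean over a set $E$ is $\avg_E$. Besov spaces are inhomogeneous, with dyadic blocks $\Delta_j$. We split $y=(y_1,y')\in\R\times\R^{d-1}$, and $\nabla'$, $\dv'$ act on $y'$. Unless stated otherwise, constants $C$ may depend on the equations and on $M$.

\medskip
Section 2 shows that a bounded solution deforms every ball almost linearly for a short time. Section 3 contains the linear analysis, the construction of the data and the proof of nonexistence. Section 4 proves the lower bounds (1.10).

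\section{Structure of bounded solutions}

\subsection{Reformulation}

We treat the two systems together. Let $\beta=(2\mu+\lambda)^{-1}$ for (1.1), and let $\beta=0$, $P=0$ for (1.2). Define
\[
\sigma=\rho FF^T-I-(P(\rho)-P(1))I,\qquad G=(-\Delta)^{-1}(\mu^{-1}\mathbb P+\beta\mathbb Q),
\]
and split the velocity gradient as
\[
\nabla u=\mathcal R\sigma+g,\qquad \mathcal R=\nabla G\dv.\tag{2.1}
\]
The remainder $g$ is the effective viscous flux of [9,11]. By (1.6), $\|\sigma\|_{L^2\cap L^\infty}\le C$. Put
\[
\kappa(t)=t+\int_0^t\big(\|g\|_{L^2}+\|\nabla g\|_{L^4}\big).
\]
Sobolev embedding and the boundedness of $\mathcal R:L^\infty\to BMO$ give
\[
\int_0^t\big(\|\nabla u\|_{L^2}+\|\nabla u\|_{BMO}+\|g\|_{C^{1/4}}\big)\le C\kappa(t),\tag{2.2}
\]
where the H\"older norm includes the supremum norm.

Away from the origin, the kernel $\mathcal K$ of $\mathcal R$ is smooth, even and homogeneous of degree $-d$, with mean zero on spheres. For balls $B_r=B(x_c,r)$ with a common center, let
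\[
\omega_r(f)=\Big(\avg_{B_r}\big|f-\avg_{B_r}f\big|^2\Big)^{1/2}.
\]
We use two standard estimates:
\begin{gather*}
\omega_r(\mathcal R\sigma)\le C\sum_{k\ge0}2^{-k}\omega_{2^kr}(\sigma),\tag{2.3}\\
\Big|\avg_{B_r}\mathcal R\sigma-\int_{r<|z|<1}\mathcal K(z)\sigma(x_c+z)\,dz\Big|\le C\|\sigma\|_{L^2\cap L^\infty}\qquad(r\le1).\tag{2.4}
\end{gather*}
Both follow by using the $L^2$ bound for the part of the function in $B_{2r}$, and the bound $|\mathcal K(z-x)-\mathcal K(z)|\le Cr|z|^{-d-1}$, $|x|\le r\le|z|/2$, for the rest. For (2.3) one first subtracts the mean of $\sigma$ over $B_{2r}$.

\subsection{A priori estimates}

The first lemma shows that inertia is negligible for short times. Its proof uses Hoff's estimates [9] and the effective velocity argument of [8].

\medskip\noindent{\bf Lemma 2.1.} {\it For every bounded solution, $\kappa(t)\to0$ as $t\to0$. For bounded solutions of (1.2), and for smooth bounded solutions of (1.1), there is $T_1=T_1(M)>0$ such that
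\[
\kappa(t)\le Ct^{1/8},\qquad t\le\min\{T,T_1\}.\tag{2.5}
\]}
{\bf Proof.} Consider (1.2) first. The kernel of $e^{\mu t\Delta}\mathbb P\dv$ has $L^1$ norm $Ct^{-1/2}$. By contraction, the Navier--Stokes system with force $\dv\sigma$ and zero data has a solution in $L^\infty(0,T_1;L^2\cap L^\infty)\cap L^2(0,T_1;H^1)$, with norm at most $C$. A weak solution satisfying (1.7) coincides with any such solution, by Serrin's uniqueness theorem [21, Chapter V]. Hence $u$ has these bounds. Maximal regularity for the heat equation then bounds $\nabla u$ in $L^4_{t,x}$.

From (1.2) and (2.1),
\begin{gather*}
g_t-\mu\Delta g=-\nabla\mathbb P(u\cdot\nabla u)-\mathcal R\sigma_t,\qquad g(0)=-\mathcal R\sigma(0),\\
\sigma_t=-\partial_j(u^j\sigma)+\nabla u\,FF^T+FF^T\nabla u^T.
\end{gather*}
The source in the equation for $g$ is thus of the form $f_0+\dv f_1$, with $f_0,f_1$ bounded in $L^4_{t,x}$. Its contribution to $\nabla g$ is bounded in $L^4_{t,x}$. The initial value contributes at most $Ct^{-1/2}$ in $L^4$. Therefore $\kappa(t)\le Ct^{1/2}$.

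For (1.1) we have $\nabla g=-\nabla^2G(\rho\dot u)$, so (1.8) gives the first assertion. Now let the solution be smooth. Write (1.1b) as $\rho\dot u=\dv\mathbb S$, where $\mathbb S=\mu\nabla u+(\lambda+\mu)(\dv u)I+\sigma$. Then
\[
\rho\ddot u^i=\partial_j\big(\dot{\mathbb S}^{ij}+\mathbb S^{ij}\dv u-\mathbb S^{ik}\partial_ku^j\big),\qquad (\nabla u)^{\textstyle\cdot}=\nabla\dot u-\nabla u\nabla u,\qquad|\dot\sigma|\le C|\nabla u|.
\]
Let $a(v)=\int\mu\sum_j|\partial_jv|^2+(\lambda+\mu)(\dv v)^2$, which is comparable to $\|\nabla v\|_{L^2}^2$. Testing the equations for $\rho\dot u$ and $\rho\ddot u$ with $\dot u$ gives
\begin{gather*}
\frac d{dt}\Big(\frac12a(u)+\int\sigma:\nabla u\Big)+\int\rho|\dot u|^2\le C\int\big(|\nabla u|^2+|\nabla u|^3\big),\tag{2.6}\\
\frac d{dt}\int\rho|\dot u|^2+a(\dot u)\le C\int\big(|\nabla u|^2+|\nabla u|^4\big).\tag{2.7}
\end{gather*}
By (2.1), $\|\nabla u\|_{L^6}\le C(1+\|\nabla u\|_{L^2}+\|\dot u\|_{L^2})$. By interpolation, the right side of (2.6) is at most $\frac12\int\rho|\dot u|^2+C(1+\|\nabla u\|_{L^2}^2)^3$. As $u(0)=0$, this bounds $\|\nabla u\|_{L^2}^2+\int_0^t\|\dot u\|_{L^2}^2$ for $t\le T_1(M)$.

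The right side of (2.7) is then at most $C(1+\|\dot u\|_{L^2}^3)$. We multiply (2.7) by $t$ and apply Gronwall's inequality to get
\[
\|\nabla u\|_{L^2}^2+t\|\dot u\|_{L^2}^2+\int_0^t\big(\|\dot u\|_{L^2}^2+s\|\dot u\|_{H^1}^2\big)ds\le C.\tag{2.8}
\]
Finally, $\|\dot u\|_{L^4}\le C\|\dot u\|_{L^2}^{1/4}\|\dot u\|_{H^1}^{3/4}$ and H\"older's inequality give
$\int_0^t\|\dot u\|_{L^4}\le C(\int_0^ts^{-3/4}ds)^{1/2}$. This proves (2.5). \qed

\medskip
From now on we work on a time interval where $\kappa$ is finite. By (2.2), $u$ is bounded and log-Lipschitz in $x$, with norm integrable in time. It therefore has a unique flow of homeomorphisms $Y(t,\cdot)$.

This flow carries $dy$ to $\rho\,dx$. Indeed, for a mollifier $\phi_n\ge0$, the flow of the regular field $((\rho u)*\phi_n)/(\rho*\phi_n)$ carries $dy$ to $(\rho*\phi_n)\,dx$. These fields converge to $u$ in $L^1_tL^\infty_x$, so their flows converge uniformly to $Y$.

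We also recall the commutator lemma [3, Lemma II.1]: if $u\in L^1_tW^{1,1}_{loc}$ and $f\in L^\infty$, then $u\cdot\nabla(f*\phi_n)-(u\cdot\nabla f)*\phi_n\to0$ in $L^1_{loc}$. Since $\rho$ is bounded, it follows that the equations for $\rho$ and $F$ hold along almost every trajectory. In particular $\rho\det F=1$, and so
\[
\sigma=\Sigma(F)-\Sigma(I),\qquad \Sigma(F)=\frac{FF^T}{\det F}-P\Big(\frac1{\det F}\Big)I.
\]
All our data will be continuous, with $|F_0^{\pm1}|\le2$. Hence $J(t,y)=F(t,Y(t,y))F_0(y)^{-1}$ satisfies
\[
\partial_tJ=\nabla u(t,Y)J,\qquad J(0)=I,\qquad |J^{\pm1}|\le M_1:=2M^d.\tag{2.9}
\]

Fix $y_0\in\R^d$. We center the balls $B_r$ at $x_c(t)=Y(t,y_0)$ and define the deformation at scale $r$ by
\[
L_r(t)=\avg_{B_r}\nabla u,\qquad \frac d{dt}J_r=L_rJ_r,\qquad J_r(0)=I.\tag{2.10}
\]
Let $K=9M_1$ and $K'=6M_1K$. The next lemma compares the flow with the linear map $J_r$.

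\medskip\noindent{\bf Lemma 2.2.} {\it There is $\kappa_0=\kappa_0(M)\in(0,1)$ such that, if $\kappa(t)\le\kappa_0$, then for all $y_0$ and all $r>0$ we have $|J_r^{\pm1}|\le2M_1$ and
\begin{gather*}
|Y(t,y)-x_c-J_r(y-y_0)|\le C\kappa(t)r\qquad\text{for }|y-y_0|\le Kr,\tag{2.11}\\
\Big(\avg_{B(y_0,Kr)}|J-J_r|^2\Big)^{1/2}\le C\int_0^t\omega_{K'r}(\nabla u)\le C\kappa(t),\tag{2.12}\\
(3M_1)^{-1}|y-y_0|\le|Y(t,y)-x_c|\le3M_1|y-y_0|\qquad\text{for all }y.\tag{2.13}
\end{gather*}}
{\bf Proof.} Fix $r$ and consider the maximal time interval on which $|J_r^{\pm1}|\le3M_1$. The inequalities of Morrey and John--Nirenberg give
\[
|u(x_c+z)-u(x_c)-L_rz|\le Cr\|\nabla u\|_{BMO},\qquad|z|\le K'r.
\]
Hence $Z=J_r^{-1}(Y-x_c)$ satisfies $|\partial_tZ|\le Cr\|\nabla u\|_{BMO}$ as long as $|Z|\le2Kr$. For small $\kappa_0$, a continuity argument and (2.2) prove (2.11). They also show that $Y$ maps $B(y_0,Kr)$ into $B_{K'r}$.

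Next, by (2.9) and (2.10),
\[
\partial_t(J_r^{-1}J)=J_r^{-1}\big(\nabla u(t,Y)-L_r\big)J.
\]
We integrate in time, take the $L^2$ mean over $B(y_0,Kr)$ and change variables. This gives (2.12). Thus $J_r$ lies within $C\kappa_0$ of a matrix satisfying the bounds in (2.9). For small $\kappa_0$ we get $|J_r^{\pm1}|\le2M_1$, which closes the argument. Finally, (2.13) follows from (2.11) with $r=|y-y_0|$. \qed

\medskip
The error in (2.12) improves when the initial oscillation is small.

\medskip\noindent{\bf Lemma 2.3.} {\it Let $h$ be nondecreasing on $(0,\infty)$, with $h(r)\ge r^{1/4}$ and $h(2r)\le\sqrt2\,h(r)$. Suppose that $|F_0(y)-F_0(y_0)|\le C_0h(|y-y_0|)$ for all $y\ne y_0$. If $\kappa(t)\le\kappa_0$, then for all $r>0$,
\[
\Big(\avg_{B(y_0,Kr)}|J-J_r|^2\Big)^{1/2}\le C\kappa(t)h(r),\qquad \omega_r(F)\le Ch(r).\tag{2.14}
\]
The constant depends on $C_0$, but not otherwise on $h$ or $y_0$.}

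\smallskip\noindent{\bf Proof.} We may assume $\inf h>0$, by adding a constant to $h$ and letting it tend to zero at the end. Then $m(t)=\sup_r\omega_r(\nabla u(t))/h(r)$ is integrable by (2.2).

By (2.13), $B_r\subset Y(t,B(y_0,Kr))$. The function $\Sigma$ is Lipschitz on the range of $F$. Hence (2.12) gives
\[
\omega_r(\sigma)+\omega_r(F)\le C\Big(\avg_{B(y_0,Kr)}|JF_0-J_rF_0(y_0)|^2\Big)^{1/2}\le Ch(r)\Big(1+\int_0^tm\Big).
\]
We insert this in (2.3), and use $h(2^kr)\le2^{k/2}h(r)$ and $\omega_r(g)\le Cr^{1/4}\|g\|_{C^{1/4}}$. The result is
\[
m(t)\le C\Big(1+\|g(t)\|_{C^{1/4}}+\int_0^tm\Big).
\]
Gronwall's inequality gives $\int_0^tm\le C\kappa(t)$, and (2.14) follows. \qed

\section{Nonexistence of bounded solutions}

We first compute the strain rate produced by one scale of a suitable perturbation. We then build the data and sum over the scales.

\subsection{Spectral analysis at a strained state}

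Let $\det A=1$ and $B=AA^T$. A displacement $\zeta$ of the state $F=A$ changes $F$ by $\nabla\zeta\,A$ to first order. If $\dv\zeta=0$, then
\[
\Sigma'(A)[\nabla\zeta\,A]=\nabla\zeta\,B+B\nabla\zeta^T,\qquad \dv(\nabla\zeta\,B+B\nabla\zeta^T)=(B:\nabla^2)\zeta.
\]
The force is again divergence-free. As in [14], the transverse part of the linearized system therefore closes:
\[
\zeta_t=u,\qquad u_t-\mu\Delta u=(B:\nabla^2)\zeta.
\]
Its eigenvalues solve $\nu^2+\mu|\xi|^2\nu+\xi\cdot B\xi=0$, which leads to (1.5). The form in which we use this decoupling is the identity
\[
\mathcal R\big(\Sigma'(A)[\nabla\zeta\,A]\big)=\mu^{-1}\nabla(-\Delta)^{-1}(B:\nabla^2)\zeta,\qquad \zeta\in C_c^\infty,\quad\dv\zeta=0.\tag{3.1}
\]
It involves neither $\beta$ nor $P$, so it is the same for both systems.

For a scalar function $\psi$, define the divergence-free field
\[
V[\psi]=\big(\dv'(y'\psi),\,-y'\partial_1\psi\big).
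\]
The field $V[y_1]=((d-1)y_1,-y')$ generates the matrices
\[
D(\varphi)=e^{\varphi\Lambda},\qquad \Lambda=\operatorname{diag}(d-1,-1,\dots,-1).
\]
Fix a smooth $\chi:[0,1]\to[0,1]$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[\frac34,1]$. Fix a smooth $\theta:[0,\infty)\to[0,1]$ with $\theta=1$ on $[0,\frac14]$ and $\theta=0$ on $[\frac12,\infty)$. For a small $\delta>0$, set
\[
\Psi(y)=y_1\chi\Big(\frac{y_1^2}{|y|^2}\Big),\qquad w=V[\Psi],\qquad A_0=D(\delta).
\]
The matrix $\nabla w$ is smooth away from the origin and homogeneous of degree zero. For matrices $H$ with $\det H>0$, define the smooth function
\[
S(H)=\int_{\mathbb S^{d-1}}\mathcal K(z)\,\Sigma'(HA_0)\big[H\nabla w(H^{-1}z)A_0\big]\,dS_z.\tag{3.2}
\]
This is the strain rate at the center, per unit of logarithmic scale, after the perturbation $w$ has been deformed by $H$. The following lemma gives its sign.

\medskip\noindent{\bf Lemma 3.1.} {\it We have $S(D(\varphi))=f(\varphi)\Lambda$, where $f$ is smooth on $\R$, and positive and bounded on $[0,\infty)$.}

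\smallskip\noindent{\bf Proof.} Let $H=D(\varphi)$ and $A=HA_0$. Then $B=\operatorname{diag}(b_1,b_2,\dots,b_2)$, with
\[
b_1=e^{2(d-1)(\varphi+\delta)},\qquad b_2=e^{-2(\varphi+\delta)}.
\]
The field $\zeta(z)=Hw(H^{-1}z)$ satisfies $\nabla\zeta\,A=H\nabla w(H^{-1}z)A_0$. A direct computation gives
\[
\zeta=V[z_1\chi_\varphi],\qquad \chi_\varphi(z)=\chi\Big(\frac{z_1^2}{z_1^2+e^{2d\varphi}|z'|^2}\Big).
\]
Put $\theta_n(z)=\theta(|z|)(1-\theta(e^n|z|))$ and $\zeta_n=V[\theta_nz_1\chi_\varphi]$. We evaluate (3.1) for $\zeta_n$ at the origin. By homogeneity, the left side is $nS(H)+O(1)$ as $n\to\infty$.

The right side has trace zero, and it commutes with the orthogonal transformations of $z'$. It is therefore a multiple of $\Lambda$. Since $z_1|z|^{-d}$ is harmonic on the support of $\zeta_n$, its $(1,1)$ entry is
\[
\frac1{\mu|\mathbb S^{d-1}|}\int\frac{z_1}{|z|^d}(B:\nabla^2)\zeta_n^1\,dz
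=-\frac{b_1-b_2}{\mu|\mathbb S^{d-1}|}\int\theta_nz_1\chi_\varphi\;z'\cdot\nabla'\partial_1^2\Big(\frac{z_1}{|z|^d}\Big)dz.
\]
We compute
\[
-z'\cdot\nabla'\partial_1^2\Big(\frac{z_1}{|z|^d}\Big)=d(d+2)\,\frac{z_1|z'|^2\big((d+4)z_1^2-3|z|^2\big)}{|z|^{d+6}}.
\]
Dividing by $n$ and letting $n\to\infty$, we obtain $S(H)=f(\varphi)\Lambda$ with
\[
f(\varphi)=\frac{d(d+2)}{(d-1)\mu}\,(b_1-b_2)\avg_{\mathbb S^{d-1}}\Big[\chi_\varphi\,z_1^2|z'|^2\big((d+4)z_1^2-3\big)\Big].\tag{3.3}
\]

Let $\varphi\ge0$. Then $b_1>b_2$, because $\delta>0$. Where $\chi_\varphi\ne0$ on the sphere we have $|z'|<e^{-d\varphi}|z_1|$. There $z_1^2>\frac12$, so $(d+4)z_1^2>3$. Hence $f(\varphi)>0$. The same restriction on $z'$ gives $f(\varphi)\le Ce^{2(d-1)\varphi-d(d+1)\varphi}\le C$. \qed

\medskip
Our leading-order model is
\[
\partial_\tau\varphi(s,\tau)=\int_0^sf(\varphi(s',\tau))\,ds',\qquad\varphi(s,0)=0,\qquad 0\le s\le1.\tag{3.4}
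\]
This is an ordinary differential equation in $C[0,1]$. By Lemma 3.1 it has a global nonnegative solution, which is nondecreasing in $s$ and in $\tau$. If $\varphi(\frac12,\tau)\le R$ for all $\tau$, then $\partial_\tau\varphi(\frac12,\tau)\ge\frac12\min_{[0,R]}f>0$, which is impossible. Hence
\[
\varphi(\tfrac12,\tau)\to\infty\qquad\text{as }\tau\to\infty.\tag{3.5}
\]

\subsection{The initial data}

For large $N$, let $r_N=e^{-N}$ and $\eps_N=\delta N^{-1/q}$. We use two amplitudes $\eps(r)$, both equal to zero for $r\ge\frac12$, with corresponding weights $h(r)$:
\begin{align*}
&\text{(A)}\qquad \eps(r)=\frac{\delta\,\theta(r)}{\log(1/r)},&&h(r)=\frac1{\log(e^2+1/r)}+r^{1/4};\\
&\text{(B)}\qquad \eps(r)=\eps_N\theta(r)\big(1-\theta(r/r_N)\big),&&h(r)=\eps_N+r^{1/4}.
\end{align*}
Both weights satisfy the conditions on $h$ in Lemma 2.3. From now on constants may also depend on $\delta$ and $q$, but never on $N$. Put
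\[
\ell(r)=\int_r^1\eps(r')\frac{dr'}{r'},\qquad\ell_N=\ell(r_N).
\]
Then $\ell_N\sim\delta\log N$ in case (A), and $\ell_N\sim\delta N^{1-1/q}$ in case (B). Since $1<q<\infty$, in both cases
\[
\ell_N\to\infty,\qquad\int_{r_N}^1h\,\frac{dr}r\le C\ell_N,\qquad \gamma_N:=\frac1{\ell_N}\int_{r_N}^1h^2\,\frac{dr}r\to0.\tag{3.6}
\]

Let $\Phi_0$ and $\Phi$ be the time-one flows of the fields
\[
\delta\,V[y_1\theta(|y|/8)]\qquad\text{and}\qquad v=V[\eps(|y|)\Psi],
\]
and set $X_0=\Phi\circ\Phi_0$. This map preserves volume and equals the identity for $|y|\ge4$. In case (A) it is $C^1$, smooth away from the origin, and independent of $N$. In case (B) it is $C^\infty$.

\medskip\noindent{\bf Lemma 3.2.} {\it For small $\delta$, the left side of (1.9) is at most $C_q\delta$, with $C_q$ independent of $\delta$, $M$ and $N$. Moreover $F_0(0)=A_0$ and $|F_0(y)-A_0|\le Ch(|y|)$. If $Kr_N\le r\le1/(4K)$, then
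\[
F_0(y)=\big(I+\eps(r)\nabla w(y)\big)A_0+O(h(r)^2)\qquad\text{for }r/K\le|y|\le Kr.\tag{3.7}
\]
In case (B) we also have $|\nabla F_0(y)|\le C/\min\{1,\max(|y|,r_N)\}$.}

\smallskip\noindent{\bf Proof.} The matrix $F_*=\nabla\Phi_0\circ\Phi_0^{-1}$ is $I+O(\delta)$ in every $C^k$, and it equals $A_0$ on the unit ball. The map $\Phi$ is the identity for $|y|\ge\frac12$. Hence
\[
F_0=F_*+EA_0,\qquad E=\nabla\Phi\circ\Phi^{-1}-I.
\]
Let $\bar\eps(r)=\delta/\log(e^2+1/r)$ in case (A), and $\bar\eps=\eps_N$ in case (B). Then $|\nabla^kv|\le C_k\bar\eps(|y|)|y|^{1-k}$ for all $k\ge0$. For small $\delta$, the flow of $v$ changes $|y|$ by a factor of at most two. Rescaling each dyadic annulus to unit size, we obtain from the variational equations of the flow
\[
|\nabla^kE|\le C_k\bar\eps(|y|)|y|^{-k},\qquad E=\nabla v+O(\bar\eps(|y|)^2).\tag{3.8}
\]
In case (B), $E$ vanishes for $|y|\le r_N/4$, and $\eps$ is constant on $[r_N,\frac14]$. In case (A), $r\eps'$ and $r^2\eps''$ are $O(h^2)$. These facts and (3.8) prove the pointwise assertions.

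For the Besov norm, use a smooth partition of unity to write $E=\sum_{j\ge0}E_j$, with $E_j$ supported where $|y|\sim2^{-j}$. By (3.8) with $k\le d+1$,
\[
2^{id}\|\Delta_iE_j\|_{L^1}\le C2^{-|i-j|}\bar\eps(2^{-j}).
\]
In case (A) the sequence $\bar\eps(2^{-j})$ has $\ell^q$ norm at most $C_q\delta$. In case (B) only $O(N)$ pieces are nonzero, and $\eps_NN^{1/q}=\delta$. Young's inequality finishes the proof. \qed

\medskip
We now fix $\delta$ so small that (1.9) holds, $|F_0^{\pm1}|\le2$, and $\|F_0-I\|_{L^2}\le1$.

\subsection{The reduced dynamics}

We take $y_0=0$ in (2.10) and compare $J_r$ with
\[
D_r(t)=D\big(\varphi(\ell(r)/\ell_N,\ \ell_Nt)\big),\qquad r_N\le r\le1.
\]
By Lemma 3.1 and (3.4),
\[
\frac d{dt}D_r=\Big(\int_r^1\eps(r')S(D_{r'})\frac{dr'}{r'}\Big)D_r,\qquad D_r(0)=I.\tag{3.9}
\]

\medskip\noindent{\bf Lemma 3.3.} {\it Let $\tau_*>0$, and consider a bounded solution with data (A) or (B). If $t\le\tau_*/\ell_N$ and $\kappa(t)\le\kappa_0$, then
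\[
\sup_{r_N\le r\le1}|J_r(t)-D_r(t)|\le C\big(\kappa(t)+\gamma_N\big),\tag{3.10}
\]
where $C$ may depend on $\tau_*$.}

\smallskip\noindent{\bf Proof.} Let $Kr_N\le r\le1/(4K)$, and let $z$ lie in the shell $\mathcal A_r=\{r<|z|<er\}$. Write $x_c+z=Y(t,y)$. By (2.13) and (2.11),
\[
r/K\le|y|\le Kr,\qquad y=J_r^{-1}z+O(\kappa r).
\]
Since $\nabla w$ is homogeneous of degree zero, $\nabla w(y)=\nabla w(J_r^{-1}z)+O(\kappa)$. We write $F=J_rF_0+(J-J_r)F_0$ and use (3.7) and (2.14). This gives
\[
\Big(\avg_{z\in\mathcal A_r}\big|F(t,x_c+z)-J_rA_0-\eps(r)J_r\nabla w(J_r^{-1}z)A_0\big|^2\Big)^{1/2}\le C\big(h(r)^2+\kappa h(r)\big).\tag{3.11}
\]

Now expand $\Sigma(F)$ about $J_rA_0$. The constant term integrates to zero against $\mathcal K$ on $\mathcal A_r$. The quadratic remainder has mean $O(h(r)^2)$. By (3.2) and (3.11),
\[
\mathcal I(r):=\int_{\mathcal A_r}\mathcal K(z)\sigma(t,x_c+z)\,dz=\eps(r)S(J_r)+O\big(h(r)^2+\kappa h(r)\big).\tag{3.12}
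\]
For the remaining $r\in[r_N,1]$, both $\mathcal I(r)$ and $\eps(r)S(J_r)$ are bounded. These $r$ form a set of bounded measure for $dr/r$.

By (2.1), (2.4) and Fubini's theorem,
\[
L_r=\int_r^1\mathcal I(r')\frac{dr'}{r'}+O(1+\|g\|_{L^\infty}).
\]
Together with (3.12) and (3.6), this yields, uniformly for $r_N\le r\le1$,
\[
L_r=\int_r^1\eps(r')S(J_{r'})\frac{dr'}{r'}+O\big(1+\|g\|_{L^\infty}+\ell_N(\kappa+\gamma_N)\big).\tag{3.13}
\]

The matrices $J_r$ and $D_r$ stay in a fixed compact subset of $\{\det H>0\}$, on which $S$ is bounded and Lipschitz. Let $Q(t)$ be the left side of (3.10). We subtract (3.9) from (2.10), and use (3.13), (2.2) and $\ell_Nt\le\tau_*$. We obtain
\[
Q(t)\le C\ell_N\int_0^tQ+C\big(\kappa(t)+\gamma_N\big).
\]
Gronwall's inequality proves (3.10). \qed

\medskip
We can now prove the first part of Theorem 1.1. Suppose that the data (A) admit a bounded solution on $[0,T]$, with constant $M$. By (3.5) and monotonicity in $s$, there is $\tau_*$ such that
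\[
|D(\varphi(1,\tau_*))|>2M_1.
\]
Let $t_N=\tau_*/\ell_N$. The solution does not depend on $N$, and $t_N\to0$. Hence $\kappa(t_N)\to0$ by Lemma 2.1. Lemma 3.3 gives
\[
J_{r_N}(t_N)\to D(\varphi(1,\tau_*)).
\]
But Lemma 2.2 gives $|J_{r_N}(t_N)|\le2M_1$ for large $N$. This contradiction proves nonexistence.

\medskip\noindent{\bf Remark 3.4.} In the Oldroyd-B system, the tensor $FF^T$ in (1.2a) and (1.7) is replaced by a conformation tensor $\mathcal C$ satisfying
\[
\dot{\mathcal C}=\nabla u\,\mathcal C+\mathcal C\nabla u^T-k(\mathcal C-I),\qquad k\ge0.
\]
Take $u(0)=0$ and $\mathcal C(0)=F_0F_0^T$, with $F_0$ from case (A). Then there is no Leray solution with $\sigma=\mathcal C-I\in L^\infty(0,T;L^2\cap L^\infty)$.

Indeed, the proof of Lemma 2.1 only acquires the term $-k\sigma$ in $\sigma_t$, which is bounded in $L^4$. Define $J$ by the equation in (2.9), and put $F=JF_0$. Along trajectories,
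\[
\mathcal C(t)=F(t)F(t)^T+k\int_0^te^{-k(t-s)}F(t)\big(F(s)^{-1}F(s)^{-T}-I\big)F(t)^T\,ds.
\]
Thus $\mathcal C\ge e^{-kt}FF^T$. As $\det F=1$, both $F$ and $F^{-1}$ are bounded, and Lemma 2.2 applies. By (2.12), the integral term differs from a constant matrix by at most $Ct\,h(r)(1+\int_0^tm)$ in $L^2$ mean on $B(0,Kr)$. Hence Lemma 2.3 and (3.12) remain valid, and the same contradiction follows.

\section{Lower bounds for smooth solutions}

We now use the smooth data (B). Fix $\tau_*$ with $\varphi_*:=\varphi(\frac12,\tau_*)\ge1$, and set
\[
t_N=\tau_*/\ell_N,\qquad M=4|D(\varphi(1,\tau_*))|.
\]
By the local theory (see [12,14,16,18]), each system has a unique smooth solution. It continues as long as $(\rho-1,u,F-I)$ stays bounded in $H^2$ and $\rho$ stays bounded away from zero. We first show that it reaches the time $t_N$.

\medskip\noindent{\bf Lemma 4.1.} {\it For large $N$, the smooth solution exists on $[0,t_N]$ and satisfies (1.6) there. Moreover, $J(t_N,0)\to D(\varphi(1,\tau_*))$ as $N\to\infty$.}

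\smallskip\noindent{\bf Proof.} Let $[0,T_N)\subset[0,t_N)$ be the maximal interval on which the solution exists and satisfies (1.6). On it, $\kappa\le Ct_N^{1/8}\to0$ by Lemma 2.1. Write $J_r^{y_0}$ for the matrix (2.10) with center $y_0$.

Given $y_0$, let $r_0=\min\{1,\max(|y_0|,r_N)\}$. By the gradient bound in Lemma 3.2, Lemma 2.3 applies at $y_0$ with the weight $(r/r_0)^{1/4}$ and a constant $C_0$ independent of $y_0$ and $N$. Comparing (2.14) at the radii $r$ and $r/2$ gives
\[
|J^{y_0}_r-J^{y_0}_{r/2}|\le C\kappa\,(r/r_0)^{1/4}.
\]
The solution is smooth, so $J_r^{y_0}\to J(t,y_0)$ as $r\to0$. Summing over $r=2^{-j}r_0$, we find
\[
|J(t,y_0)-J^{y_0}_{r_0}|\le C\kappa.\tag{4.1}
\]

If $|y_0|\le1$, then $B(y_0,r_0)\subset B(0,Kr_0)$. Using (2.12) at both centers, we get $|J^{y_0}_{r_0}-J^0_{r_0}|\le C\kappa$. If $|y_0|>1$, then $r_0=1$ and $|L_1|\le C\|\nabla u\|_{L^2}$, so $|J_1^{y_0}-I|\le C\kappa$. Lemma 3.3 now shows that
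\[
\sup_{t<T_N}\ \sup_{y_0}\ \operatorname{dist}\Big(J(t,y_0),\ \{D(\varphi):0\le\varphi\le\varphi(1,\tau_*)\}\Big)\to0.
\]
Hence $|F|\le\frac34M$ for large $N$, and $\rho\to1$ uniformly. Integration along trajectories and (2.2) give $\|(\rho-1,F-I)\|_{L^2}\le2$. All the bounds in (1.6) are thus strictly improved.

It remains to exclude a loss of smoothness at $T_N$. In this paragraph constants may depend on $N$. The second estimate in (2.14) holds at every center, so $F$ is bounded in $C^{1/4}$ by Campanato's criterion. Then $\mathcal R\sigma$ is bounded, and $\nabla u\in L^1(0,T_N;L^\infty)$ by (2.1). For (1.2), the usual energy estimate
\[
\frac d{dt}\|(u,F-I)\|_{H^2}^2\le C\big(1+\|\nabla u\|_{L^\infty}+\|F\|_{L^\infty}^2\big)\|(u,F-I)\|_{H^2}^2
\]
bounds the $H^2$ norm. For (1.1), we differentiate (1.1c) and use $\nabla^2u=\mathcal R\nabla\sigma-\nabla^2G(\rho\dot u)$. This first gives
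\[
\frac d{dt}\|\nabla F\|_{L^4}\le C(1+\|\nabla u\|_{L^\infty})\|\nabla F\|_{L^4}+C\|\dot u\|_{L^4},
\]
so $\|\nabla F\|_{L^4}$ is bounded. It then gives
\[
\frac d{dt}\|\nabla F\|_{H^1}\le C(1+\|\nabla u\|_{L^\infty})\|\nabla F\|_{H^1}+C(1+\|\dot u\|_{H^1}).
\]
By (2.8) and $\rho=1/\det F$, the $H^2$ norm of $(\rho-1,u,F-I)$ stays bounded as $t\to T_N$.

The solution therefore continues beyond $T_N$, and so $T_N=t_N$. The last assertion follows from (4.1) with $y_0=0$ and from (3.10). \qed

\medskip
Since $F(t_N,Y(t_N,0))=J(t_N,0)A_0$, Lemma 4.1 gives, for large $N$,
\[
\|F(t_N)-I\|_{L^\infty}\ge e^{\varphi_*}-2.\tag{4.2}
\]

We turn to the Besov norm. Take $y_0=0$, and consider the radii $r$ for which $s=\ell(r)/\ell_N\in[\frac12,\frac34]$. For these radii $\log(1/r)$ fills an interval with endpoints $N/2+O(1)$ and $3N/4+O(1)$. In particular $\eps(r)=\eps_N$ and $h(r)\le2\eps_N$.

Write $\varphi=\varphi(s,\tau_*)$, so that $\varphi\ge\varphi_*$. By (3.10) and (3.11),
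\[
F^{11}(t_N,x_c+z)=(J_rA_0)^{11}+\eps_Ne^{(d-1)(\varphi+\delta)}(\partial_1w^1)(D(-\varphi)z)+o(\eps_N)\tag{4.3}
\]
in $L^2$ mean on $\mathcal A_r$, uniformly in $r$. By the choice of $\chi$,
\[
(\partial_1w^1)(D(-\varphi)z)=
\begin{cases}
d-1,&|z'|\le e^{-d\varphi}|z_1|/\sqrt3,\\
0,&|z'|\ge e^{-d\varphi}|z_1|.
\end{cases}
\]
Put $\varrho=\frac14re^{-d\varphi}$. The balls of radius $\varrho$ centered at $2re_1$ and at $2re_1+16\varrho e_2$ lie in $\mathcal A_r$. The first lies in the first of these two regions, and the second in the second. The ratio $\varrho/r$ is bounded below independently of $N$.

Fix $\phi\in C_c^\infty(B(0,1))$ with integral one, and define
\[
\psi(x)=\phi(-x)-\phi(-x-16e_2),\qquad \psi_\varrho=\varrho^{-d}\psi(\cdot/\varrho).
\]
Since $\psi$ has integral zero, the constant term in (4.3) drops out when we evaluate $\psi_\varrho*F^{11}$ at $x_c+2re_1$. For large $N$ we obtain
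\[
\|\psi_\varrho*(F^{11}(t_N)-1)\|_{L^\infty}\ge\tfrac12\eps_Ne^{\varphi_*}.\tag{4.4}
\]
The radius $\varrho$ depends continuously on $r$, and $\log(1/\varrho)$ covers an interval of length at least $N/4-O(1)$. Hence (4.4) holds with $\varrho=2^{-i}$ for at least $N/4$ integers $i\ge0$.

On the other hand, because $\psi$ is smooth and has integral zero,
\[
\|\psi_{2^{-i}}*U\|_{L^\infty}\le C\sum_j2^{-|i-j|}\|\Delta_jU\|_{L^\infty}
\]
for every bounded function $U$. Taking the $\ell^q$ norm in $i$, we conclude that
\[
\|F(t_N)-I\|_{B^0_{\infty,q}}\ge c\,\eps_NN^{1/q}e^{\varphi_*}=c\,\delta e^{\varphi_*},\tag{4.5}
\]
where $c>0$ is independent of $\tau_*$, $M$ and $N$.

By (3.5), we can choose $\tau_*$ so that the right sides of (4.2) and (4.5) exceed $\eta^{-1}$. We then take $N$ so large that these estimates hold and $t_N<\eta$. This gives (1.10) with $t_*=t_N$, and Theorem 1.1 is proved.

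\end{document}
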